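\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{H}
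\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\Pres}[1]{\llbracket #1 \rrbracket}

\title[A local criterion and the optimal genus]{Presentations of representations:\\ a local criterion and the optimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minahan and Putman gave a presentation of the symmetric kernel representation of $\Sp_{2g}(\Z)$ for $g \geq 4$. We show that their theorem holds in every genus except $g=2$, where it fails. The proof rests on a general criterion that answers a question of theirs. In any representation of a higher rank Chevalley group over $\Z$, a vector generates a finite-dimensional algebraic representation as soon as the Chevalley generators are unipotent on that one vector. We also present all irreducible algebraic representations, and we find the exact range in which the $k$-fold analogue of their theorem holds.
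\end{abstract}

\maketitle

\section{Introduction}

When a representation of $\SL_n(\Z)$ or $\Sp_{2g}(\Z)$ is given by infinitely many generators and relations, it can be hard to decide even whether it is finite-dimensional. Minahan and Putman \cite{MP1} identified seven such representations. The last two are needed for their work on the Torelli group \cite{MP2,MP3}, and they handle these for $g \geq 4$ by long calculations. They leave open whether these two are finite-dimensional or algebraic for $g \leq 3$. They also ask for an abstract theorem behind all seven results and their generalizations. We give such a theorem (Theorem \ref{thm:local}) and use it to settle every genus (Theorem \ref{thm:kernel}).

\subsection{A local criterion}

Let $G$ be a simply connected Chevalley group whose root system is irreducible of rank $r \geq 2$, and let $\Gamma = G(\Z)$. Examples are $\SL_n(\Z)$ for $n \geq 3$ and $\Sp_{2g}(\Z)$ for $g \geq 2$. Each root $\alpha$ gives a \emph{root element} $x_\alpha = x_\alpha(1) \in \Gamma$. A representation of $\Gamma$ over $\Q$ is \emph{algebraic} if it is the restriction of a finite-dimensional rational representation of $G$.

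Let $v$ be an element of a module over a group, and let $\gamma$ be a group element. Say that $\gamma$ is \emph{finite on $v$} if the $\gamma^n v$ with $n \in \Z$ span a finitely generated abelian group. Say that $\gamma$ is \emph{unipotent on $v$} if $(\gamma-1)^n v = 0$ for some $n$. The second condition implies the first.

\begin{maintheorem}\label{thm:local}
Let $S$ be a set of root elements that generates $\Gamma$, for instance the $2r$ elements $x_{\pm\alpha}$ with $\alpha$ simple. Let $v$ be an element of a $\Z[\Gamma]$-module $M$.
\begin{enumerate}[(a)]
\item The abelian group $\Z[\Gamma]v$ is finitely generated if and only if every $s \in S$ is finite on $v$.
\item If $M$ is a $\Q$-vector space, then $\Q[\Gamma]v$ is algebraic if and only if every $s \in S$ is unipotent on $v$.
\end{enumerate}
\end{maintheorem}

To show that a presentation defines an algebraic representation, it is therefore enough to check $2r$ relations for each orbit of generators, assuming there are finitely many orbits. Each linear functional $\phi$ then gives a regular function $\gamma \mapsto \phi(\gamma v)$ on $G$, and identifying the representation becomes a problem in algebraic geometry.

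\begin{remark}
The closest earlier results are due to Gaifullin \cite{G1,G2}. He proved that a finitely generated $\Z[\Sp_{2g}(\Z)]$-module $M$ with $g \geq 2$ is a finitely generated abelian group if some monic $P \in \Z[t]$ with $P(0) = \pm 1$ satisfies $P(\tau)M = 0$ for all transvections $\tau$ \cite[Corollary 1.4]{G2}. He reports that Harman found this independently. He also proved that a finite-dimensional representation on which transvections are unipotent is algebraic \cite{G1}. Our use of bounded generation comes from these papers. Their hypothesis concerns the whole module, and a presentation does not visibly supply it. What is new in Theorem \ref{thm:local} is that a condition on one vector suffices.
\end{remark}

\begin{remark}
For permutation modules, part (a) is the theorem of Tits \cite{Ti} that nontrivial powers of the root elements generate a subgroup of finite index. This fails for $\SL_2(\Z)$, so the rank hypothesis is needed.
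\end{remark}

\subsection{Highest weight representations}

Our first application presents every irreducible algebraic representation of $\Gamma$. For $1 \leq i \leq r$, let $x_i,y_i,w_i \in \Gamma$ be the images of
\[\begin{pmatrix} 1&1\\0&1\end{pmatrix}, \qquad \begin{pmatrix} 1&0\\1&1\end{pmatrix}, \qquad \begin{pmatrix} 0&-1\\1&0\end{pmatrix}\]
under the map $\SL_2 \to G$ attached to the $i$th simple root. Let $\lambda$ be a dominant weight, let $\lambda_i$ be its value on the $i$th simple coroot, and let $\cV_\lambda$ be the irreducible representation of highest weight $\lambda$.

\begin{definition}
Let $\fV_\lambda$ be the $\Q[\Gamma]$-module presented as follows:
\begin{itemize}
\item \textbf{Generators}. A single generator $v$.
\item \textbf{Relations}. For $1 \leq i \leq r$, the relations $x_i v = v$ and $(y_i-1)^{\lambda_i} v = \lambda_i!\, w_i v$.
\end{itemize}
\end{definition}

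\begin{maintheorem}\label{thm:highest}
For every dominant weight $\lambda$, we have $\fV_\lambda \cong \cV_\lambda$.
\end{maintheorem}

This is a group ring analogue of Harish-Chandra's presentation of $\cV_\lambda$ over the enveloping algebra. Ronan and Smith \cite{RS} studied local presentations of this kind for finite Chevalley groups. In \S\ref{sec:highest} we recover \cite[Theorems A--E]{MP1} from Theorem \ref{thm:highest}, apart from their elementary rank one cases.

\subsection{Orthogonal planes}

Let $H_\Z = \Z^{2g}$ and $H = \Q^{2g}$, with the standard symplectic form $\omega$. A \emph{plane} is a subgroup $V = \Span{a,b}$ of $H_\Z$ with $\omega(a,b)=1$. It determines the element $\omega_V = a \wedge b$ of $\wedge^2 H$.

\begin{definition}
For $2 \leq k \leq g$, let $\fM_{g,k}$ be the $\Q$-vector space presented as follows:
\begin{itemize}
\item \textbf{Generators}. A symbol $[V_1,\ldots,V_k]$ for each $k$-tuple of pairwise orthogonal planes.
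\item \textbf{Relations}. For generators that agree outside the $i$th entry and $c_j \in \Q$, the relation
\[\sum\nolimits_j c_j [V_1,\ldots,V_i^j,\ldots,V_k] = 0 \quad \text{whenever} \quad \sum\nolimits_j c_j\, \omega_{V_i^j} = 0.\]
\end{itemize}
\end{definition}

Let $\cM_{g,k}$ consist of the tensors in $(\wedge^2 H)^{\otimes k} \subset H^{\otimes 2k}$ that are killed by every $\omega$-contraction of two slots from different $\wedge^2 H$ factors. The \emph{linearization map} $\Phi\colon \fM_{g,k} \to \cM_{g,k}$ sends $[V_1,\ldots,V_k]$ to $\omega_{V_1} \otimes \cdots \otimes \omega_{V_k}$.

\begin{maintheorem}\label{thm:planes}
Let $2 \leq k \leq g$.
\begin{enumerate}[(a)]
\item If $g=k$, then $\fM_{g,k}$ is infinite-dimensional. If $g \geq k+1$, then $\fM_{g,k}$ is an algebraic representation of $\Sp_{2g}(\Z)$ and $\Phi$ is surjective.
\item The map $\Phi$ is an isomorphism if and only if $g \geq k+2$ or $(g,k) \in \{(3,2),(4,3)\}$.
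\end{enumerate}
\end{maintheorem}

\subsection{Symmetric kernel}

We now recall the main objects of \cite{MP1}. Let $U$ be the quotient of $\wedge^2 H$ by its invariant line. A \emph{symplectic pair} is the image in $U$ of $\omega_V$ for a plane $V$. The \emph{symmetric contraction} $\fc\colon U \otimes U \to \Sym^2(H)$ is given by
\[\fc(x \wedge y, z \wedge w) = \omega(x,z)\, y \cdot w - \omega(x,w)\, y \cdot z - \omega(y,z)\, x \cdot w + \omega(y,w)\, x \cdot z.\]
Its kernel $\cK_g$ is the \emph{symmetric kernel}. Since $\fc$ is alternating, $\cK_g = \Sym^2(U) \oplus \cK_g^a$, where $\cK_g^a = \cK_g \cap \wedge^2 U$.

\begin{definition}[\cite{MP1}]
Let $\fK_g$ be the $\Q$-vector space presented as follows:
\begin{itemize}
\item \textbf{Generators}. A symbol $\Pres{\kappa_1,\kappa_2}$ whenever $\kappa_1,\kappa_2 \in U$ satisfy $\fc(\kappa_1,\kappa_2)=0$ and at least one of them is a symplectic pair.
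\item \textbf{Relations}. For each symplectic pair $\sigma$, both $\Pres{\sigma,\kappa}$ and $\Pres{\kappa,\sigma}$ are linear in $\kappa$.
\end{itemize}
\end{definition}

Swapping the two entries is an involution of $\fK_g$. Its $+1$ and $-1$ eigenspaces $\fK_g^s$ and $\fK_g^a$ are the spaces obtained by making the symbols symmetric and antisymmetric, respectively. The linearization map $\Phi\colon \fK_g \to \cK_g$ sends $\Pres{\kappa_1,\kappa_2}$ to $\kappa_1 \otimes \kappa_2$. The main results of Minahan and Putman \cite[Theorems F and G]{MP1} say that it is an isomorphism on both eigenspaces for $g \geq 4$. The complete answer is:

\begin{maintheorem}\label{thm:kernel}
The map $\Phi\colon \fK_g^a \to \cK_g^a$ is an isomorphism for all $g \geq 1$. The map $\Phi\colon \fK_g^s \to \Sym^2(U)$ is an isomorphism for all $g \neq 2$, while $\fK_2^s$ is infinite-dimensional.
\end{maintheorem}

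In particular, $\fK_3^a$ and $\fK_3^s$ are algebraic, of dimensions $70$ and $105$. Our proof treats all $g \geq 3$ at once and does not use the results of \cite{MP1}.

\subsection{Final remarks}

Theorem \ref{thm:local} decides when a presentation is algebraic, but one must still compute which algebraic representation it defines. Theorem \ref{thm:planes} shows that the natural guess can be wrong, first at $(g,k)=(5,4)$. We do not determine the whole kernel of $\Phi$ in those cases. Over $\Z$ we obtain finite generation (Remark \ref{rem:integral}), but we do not compute the torsion.

\subsection{Notation and outline}

We fix a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of $H_\Z$. We often use that $G(\Z)$ is Zariski dense in $G$, and likewise for $\SL_2$. Part \ref{part:general} proves Theorems \ref{thm:local} and \ref{thm:highest}. Part \ref{part:kernel} begins with the commutative algebra needed to identify regular functions, and then proves Theorems \ref{thm:planes} and \ref{thm:kernel}.

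\part{The general theorem}\label{part:general}

\section{Local criterion I: nilpotent groups}

We first prove the analogue of Theorem \ref{thm:local}(a) for nilpotent groups. Related questions about functions that are polynomial along generators are studied by Almira and Shulman \cite{AS} and, for nilpotent Lie groups, by Antonelli and Le Donne \cite{AL}.

We use three classical facts about a nilpotent group $N$ with a finite generating set $S$.
\begin{itemize}
\item Nontrivial powers of the elements of $S$ generate a subgroup of finite index.
\item The group $N$ is polycyclic, so it is a product of finitely many cyclic subgroups.
\item (P.~Hall \cite{Ha}; see \cite[\S 15.3]{Ro}.) The ring $\Z[N]$ is Noetherian. Every finitely generated $\Z[N]$-module $M$ has a free abelian subgroup $F$ such that $M/F$ is a torsion group involving only finitely many primes.
\end{itemize}

\begin{lemma}\label{lem:nilpotent}
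Let $N$ be a nilpotent group with a finite generating set $S$, and let $M = \Z[N]v$ be a cyclic module. If every $s \in S$ is finite on $v$, then $M$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
There are two steps.

\begin{step}{1}
The torsion subgroup $T$ of $M$ is finite, and $M \otimes \Q$ is finite-dimensional.
\end{step}

Let $n \geq 1$. The image of $v$ in $M/nM$ is fixed by a nontrivial power of each $s \in S$. Its $N$-orbit is therefore finite, so $M/nM$ is finite.

Since $T$ is a finitely generated $\Z[N]$-module, it is killed by some $n \geq 1$. Then $T \cap nM = 0$, so $T$ is finite. Next, take $F$ as in Hall's theorem and a prime $p$ not involved in $M/F$. Then $F/pF \cong M/pM$ is finite, so $F$ has finite rank.

\begin{step}{2}
The group $M/T$ is finitely generated.
\end{step}

Let $Z$ be the identity component of the Zariski closure of $N$ acting on $M \otimes \C$. Its preimage $N_0$ is a normal subgroup of $N$ of finite index $m$. Being connected and nilpotent, $Z$ is the direct product of a torus and a unipotent group. Thus $M \otimes \C = \bigoplus_\chi M_\chi$, where the $\chi$ are distinct characters of $N_0$ and each $\gamma \in N_0$ has the single eigenvalue $\chi(\gamma)$ on $M_\chi$.

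Suppose that $v$ has a nonzero component in $M_\chi$. For $s \in S$, both $s^m$ and $s^{-m}$ satisfy monic integer polynomials on $v$, so $\chi(s^m)$ is an algebraic unit. The $s^m$ generate a subgroup of finite index, so all values of $\chi$ are algebraic units. The group $N$ permutes the $M_\chi$ and $v$ generates $M$, so every character that occurs is conjugate to one of these.

It follows that each $\gamma \in N$ has only algebraic units as eigenvalues. Its characteristic polynomial on $M \otimes \Q$ thus lies in $\Z[t]$ and has constant term $\pm 1$, so $\gamma$ is finite on every element of $M/T$. Write $N = \Span{\gamma_1} \cdots \Span{\gamma_n}$. Applying these cyclic groups to $v$ one at a time, we see that $M/T$ is finitely generated.
\end{proof}

\section{Local criterion II: Chevalley groups}

We need two theorems about $\Gamma = G(\Z)$, both of which use $r \geq 2$.
\begin{itemize}
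\item \textbf{Bounded generation} (Tavgen \cite{Ta}). There are roots $\beta_1,\ldots,\beta_m$ such that $\Gamma = \Span{x_{\beta_1}} \cdots \Span{x_{\beta_m}}$.
\item \textbf{Superrigidity} (\cite[Theorem 16.2]{BMS} for $\SL_n$ and $\Sp_{2g}$, and \cite[Chapter VIII]{Ma} in general). Every finite-dimensional representation of $\Gamma$ over $\Q$ agrees with an algebraic one on a subgroup of finite index.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The ``only if'' statements are clear. Assume that every $s \in S$ is finite on $v$. For $u \in M$, let $\Psi(u)$ be the set of roots $\alpha$ such that $x_\alpha$ is finite on $u$. Let $M'$ be the subgroup of all $u$ such that $\Psi(u)$ contains every root.

If $\alpha$ and $\beta$ are roots with $\beta \neq -\alpha$, then they lie in a common positive system. The group $N_{\alpha\beta} = \Span{x_\alpha,x_\beta}$ then lies in a unipotent subgroup of $G$ and is nilpotent.

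\begin{step}{1}
If $\alpha,\beta \in \Psi(u)$ and $\alpha+\beta$ is a root, then $\alpha+\beta \in \Psi(u)$.
\end{step}

Let $Z$ be the Zariski closure of $N_{\alpha\beta}$. This is a unipotent $\Q$-group, and the Zariski dense subgroup $N_{\alpha\beta}$ has finite index in $Z \cap \Gamma$ \cite[Chapter II]{Ra}. The Lie algebra of $Z$ contains $[\fg_\alpha,\fg_\beta] = \fg_{\alpha+\beta}$, so $N_{\alpha\beta}$ contains a nontrivial power of $x_{\alpha+\beta}$. By Lemma \ref{lem:nilpotent}, this power is finite on $u$. Hence so is $x_{\alpha+\beta}$.

\begin{step}{2}
We have $v \in M'$.
\end{step}

By Step 1, the Cartan subalgebra and the $\fg_\alpha$ with $\alpha \in \Psi(v)$ span a subalgebra of the Lie algebra $\fg$ of $G$. It is preserved by $S$, hence by $\Gamma$, hence by $G$. Since $\fg$ is simple, this subalgebra is $\fg$.

\begin{step}{3}
The subgroup $M'$ is preserved by $\Gamma$.
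\end{step}

Let $u \in M'$ and $u' = x_\alpha^{\pm 1} u$ for a root $\alpha$. If $\beta \neq -\alpha$, then $\Z[N_{\alpha\beta}]u$ is finitely generated by Lemma \ref{lem:nilpotent}. It contains $u'$, so $\beta \in \Psi(u')$. In an irreducible root system of rank at least $2$, every root is a sum of two other roots. Applying this to $-\alpha$, Step 1 gives $-\alpha \in \Psi(u')$. Thus $u' \in M'$.

\begin{step}{4}
Part (a) holds.
\end{step}

If $A$ is a finitely generated subgroup of $M'$ and $\beta$ is a root, then $\sum_{n \in \Z} x_\beta^n A$ is finitely generated. By Step 3 it again lies in $M'$. Start with $A = \Z v$ and apply this for $\beta_m,\ldots,\beta_1$ in turn. By bounded generation, the result is $\Z[\Gamma]v$.

\begin{step}{5}
Part (b) holds.
\end{step}

Assume that every $s \in S$ is unipotent on $v$. By (a), the representation $\rho$ of $\Gamma$ on $\Q[\Gamma]v$ is finite-dimensional. It therefore agrees with an algebraic representation $\rho_0$ on a normal subgroup $\Gamma_0$ of finite index. The operator $\nu(\gamma) = \rho_0(\gamma)^{-1}\rho(\gamma)$ commutes with $\rho_0(\Gamma_0)$, and so by density with $\rho_0(G)$. It follows that $\nu$ is a homomorphism that factors through $\Gamma/\Gamma_0$.

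For $s \in S$, the product $\rho(s) = \nu(s)\rho_0(s)$ is the Jordan decomposition of $\rho(s)$. Since $s$ is unipotent on $v$, we get $\nu(s)v = v$. Thus $\nu(\Gamma)$ fixes $v$. It then also fixes each $\rho(\gamma)v = \rho_0(\gamma)v$, and these vectors span. We conclude that $\rho = \rho_0$.
\end{proof}

\section{Highest weight representations}\label{sec:highest}

\begin{proof}[Proof of Theorem \ref{thm:highest}]
In the representation $\Sym^n(\Q^2)$ of $\SL_2$, the $n$th finite difference of $t \mapsto (e_1+te_2)^n$ is $n!\,e_2^n$. This shows that a highest weight vector of $\cV_\lambda$ satisfies our relations, so $\fV_\lambda \neq 0$.

Since $y_i = w_i x_i^{-1} w_i^{-1}$, the element $y_i$ fixes $w_i v$. Hence $(y_i-1)^{\lambda_i+1}v = 0$, and $\fV_\lambda$ is algebraic by Theorem \ref{thm:local}. The vector $v$ is fixed by all the $x_i$, so it is a sum of nonzero highest weight vectors $v_\mu$ of distinct weights $\mu$. Projecting to isotypic components shows that each $v_\mu$ satisfies the relations.

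Consider weights for the $i$th coroot. The vector $w_i v_\mu$ is nonzero and has weight $-\mu_i$. The vector $(y_i-1)^{\lambda_i}v_\mu$ is zero if $\mu_i < \lambda_i$, and otherwise has a nonzero component of weight $\mu_i - 2\lambda_i$. This forces $\mu_i = \lambda_i$ for all $i$. So $\fV_\lambda$ is generated by one highest weight vector of weight $\lambda$, and the theorem follows.
\end{proof}

\begin{remark}
In each of \cite[Theorems A, B, C]{MP1}, the group acts transitively on the generators. Assume that the rank is at least $2$. Take $v$ to be $[e_1]$, $[e_n^*,e_1]$ and $[a_1]$, respectively. The only relations of $\fV_\lambda$ that do not hold trivially are
\begin{gather*}
[e_1+e_2]-[e_1] = [e_2], \\
[e_n^*,e_1+e_2]-[e_n^*,e_1] = [e_n^*,e_2] \quad \text{and} \quad [e_n^*-e_{n-1}^*,e_1]-[e_n^*,e_1] = [-e_{n-1}^*,e_1], \\
[a_1+a_2]-[a_1] = [a_2].
\end{gather*}
These are among the defining relations in \cite{MP1}. Each of the three spaces is thus a nonzero quotient of the irreducible $\cV_\lambda$, which proves those theorems. Their Theorems D and E follow from their Theorem B by passing to eigenspaces \cite[\S 9]{MP1}.
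\end{remark}

\part{Orthogonal planes and the symmetric kernel}\label{part:kernel}

\section{Frames I: Koszul homology}\label{sec:koszul}

In this section and the next we work over $\C$. Let $W$ be a finite-dimensional vector space with an alternating form $\omega$ of rank $2g$. We allow $\omega$ to be degenerate and call $g$ the \emph{genus} of $W$.

\subsection{Patterns}

A \emph{pattern} is a finite set $\Sigma$ of vector variables, partitioned into blocks of size $1$ or $2$. We write $k$ for the number of blocks. Each pair of variables $x,y$ from different blocks gives a function $\omega(x,y)$ on $W^\Sigma$, called a \emph{cross pairing}.

The Koszul complex of the cross pairings over $\C[W^\Sigma]$ is graded by the degree in each variable. Let $K(W,\Sigma)$ be its multilinear part. Then $A(W,\Sigma) = \HH_0(K(W,\Sigma))$ is the space of multilinear functions on $W^\Sigma$ modulo those in the ideal of cross pairings.

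Write $W = W_0 \oplus W_1$, where $W_1$ is the radical. Since $\omega$ does not involve $W_1$, we have
\begin{equation}\label{eqn:radical}
K(W,\Sigma) = \bigoplus_{T \subset \Sigma} K(W_0,\Sigma \setminus T) \otimes (W_1^*)^{\otimes T}.
\end{equation}
Each pattern $\Sigma \setminus T$ has at most $k$ blocks.

\subsection{A first vanishing result}

\begin{lemma}\label{lem:ssw}
If $|\Sigma| \leq 2g+3$, then $\HH_i(K(W,\Sigma)) = 0$ for $i \geq 2$.
\end{lemma}

\begin{proof}
By \eqref{eqn:radical} we may assume that $\omega$ is nondegenerate. For any set $\cE$ of pairs of variables, let $K_\cE(\Sigma)$ be the multilinear part of the Koszul complex of the corresponding pairings. We prove the vanishing for all $\cE$.

If $\cE$ contains all pairs, then $K_\cE(\Sigma)$ is a sum of Littlewood complexes $L^\lambda$ for partitions $\lambda$ of $|\Sigma|$ \cite[\S 3.2]{SSW}. Sam, Snowden and Weyman \cite[Theorem 3.6]{SSW} proved that $L^\lambda$ has homology only in the degree $i(\lambda)$ given by the following rule. Let $\ell$ be the number of rows of $\lambda$. If $\ell \leq g$, then $i(\lambda)=0$. Otherwise, let $R$ be the border strip with $2(\ell-g-1)$ boxes that starts in the first box of the last row. If $R$ exists, is nonempty, and leaves a partition when removed, then $i(\lambda) = c + i(\lambda \setminus R)$, where $R$ meets $c$ columns. In all other cases $L^\lambda$ is exact.

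If $c=1$, then $\lambda \setminus R$ has $2g+2-\ell \leq g$ rows, so $i(\lambda)=1$. If $c \geq 2$, then at most $|R|-1$ boxes of $R$ lie in the first column. The second column of $\lambda$ then has at least $\ell-|R|+2 = 2g+4-\ell$ boxes, so $|\lambda| \geq 2g+4$. This is excluded, so the vanishing holds when $\cE$ contains all pairs.

For a pair $e \notin \cE$, there is a short exact sequence
\[0 \to K_\cE(\Sigma) \to K_{\cE \cup \{e\}}(\Sigma) \to K_\cE(\Sigma \setminus e)[1] \to 0,\]
where the last term uses the pairs in $\cE$ that are disjoint from $e$. This gives an exact sequence
\[\HH_i(K_\cE(\Sigma \setminus e)) \to \HH_i(K_\cE(\Sigma)) \to \HH_i(K_{\cE \cup \{e\}}(\Sigma)).\]
The lemma follows by induction on $|\Sigma|$ and descending induction on $\cE$.
\end{proof}

Theorem \ref{thm:kernel} only needs this lemma for patterns with one block, where it is trivial.

\subsection{Varying one block}\label{sec:vary}

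Assume that $\omega$ is nondegenerate and $g \geq k \geq 2$. Write $\Sigma = \Sigma_1 \sqcup \Sigma'$, where $\Sigma_1$ is a block, and set $B = \C[W^{\Sigma_1}]$. Let $F$ be the part of the Koszul complex of the cross pairings that is multilinear in $\Sigma'$, and let $E = \HH_0(F)$. Then $F$ is a complex of finitely generated free $B$-modules, and $K(W,\Sigma)$ is one of its graded pieces. Each cross pairing involves a variable of $\Sigma'$, so $F$ has length at most $2k-2$.

Let $\Omega \subset W^{\Sigma_1}$ be the open set of linearly independent tuples. Its complement has codimension at least $2g-1$. Fix $x \in \Omega$. The cross pairings involving $x$ are independent linear forms on $W^{\Sigma'}$, and they cut out $(x^\perp)^{\Sigma'}$. Hence the fiber $F(x)$ is quasi-isomorphic to $K(x^\perp,\Sigma')$, and
\[E(x) = A(x^\perp,\Sigma').\]
Let $D \subset \Omega$ be the set of pairs spanning an isotropic subspace. It is a hypersurface if $|\Sigma_1|=2$, and is empty if $|\Sigma_1|=1$. The genus of $x^\perp$ is $g-1$ for $x \notin D$ and $g-2$ for $x \in D$.

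\begin{proposition}\label{prop:acyclic}
If $g \geq k$ or $k \leq 1$, then $K(W,\Sigma)$ has no homology in positive degrees. In the setting above, $F$ is a free resolution of $E$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k \leq 1$ there are no cross pairings. For $k \geq 2$, by \eqref{eqn:radical} it is enough to prove the assertion about $F$. The fiber $F(x)$ has no homology above degree
\begin{itemize}
\item $0$ if $x \in \Omega \setminus D$, by induction;
\item $1$ if $x \in D$, by Lemma \ref{lem:ssw}, since $|\Sigma'| \leq 2k-2 \leq 2(g-2)+3$;
\item $2k-2$ if $x \notin \Omega$.
\end{itemize}
In each case this bound is at most the codimension of the stratum. So after localizing at a prime of height $h$, the complex $F$ is homotopy equivalent to a free complex of length at most $h$.

The acyclicity lemma \cite[Lemme I.1.8]{PS} says that such a complex over a regular local ring of dimension $h$ has no homology in positive degrees, provided that this homology has finite length. Applying it at a minimal prime of the support of $\bigoplus_{i>0} \HH_i(F)$ shows that this support is empty.
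\end{proof}

\begin{corollary}\label{cor:depth}
In the setting above, assume that $g \geq k+1$ or $g=k=2$. Then $E$ is locally free on $\Omega$, and the restriction map $E \to \HH^0(\Omega,E)$ is injective. If $g \geq k+1$, it is bijective.
\end{corollary}

\begin{proof}
Either $g-2 \geq k-1$ or $k-1=1$. So by Proposition \ref{prop:acyclic}, no fiber of $F$ over $\Omega$ has homology in positive degrees, and $E$ is locally free there. At a prime in the support of $E$ outside $\Omega$, the Auslander--Buchsbaum formula shows that $E$ has depth at least $(2g-1)-(2k-2) = 2(g-k)+1$. Depth at least $1$ gives injectivity, and depth at least $2$ gives bijectivity.
\end{proof}

\section{Frames II: multilinear functions}

We keep the notation of \S\ref{sec:koszul}. A \emph{frame} in $W$ is a point of $W^\Sigma$ such that:
\begin{itemize}
\item its vectors are linearly independent modulo the radical;
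\item all cross pairings vanish; and
\item the two vectors in each block of size $2$ pair nontrivially.
\end{itemize}
If $\omega$ is nondegenerate, then after rescaling a frame is part of a symplectic basis.

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Assume that $g \geq k+1$ or $k \leq \min(g,2)$. Then a multilinear function $f$ on $W^\Sigma$ that vanishes on all frames is zero in $A(W,\Sigma)$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k \leq 1$ the frames are Zariski dense, so assume that $k \geq 2$.

A frame in $W$ is a frame in $W_0$ plus arbitrary vectors of $W_1$. Since $g \geq k$, every frame in $W_0$ for $\Sigma \setminus T$ extends to one for $\Sigma$. Thus each component of $f$ in \eqref{eqn:radical} vanishes on frames, and we may assume that $\omega$ is nondegenerate.

Regard $f$ as an element of the module $E$ from \S\ref{sec:vary}. If $x \in \Omega \setminus D$ and $y$ is a frame in $x^\perp$, then $(x,y)$ is a frame in $W$. By induction, $f$ vanishes in the fiber $E(x)$ for all such $x$. Corollary \ref{cor:depth} now gives $f=0$ in $E$.
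\end{proof}

\subsection{Existence}

Assume now that $\omega$ is nondegenerate and that all blocks have size $2$. The frames form a smooth variety. Call a function on it \emph{separately bilinear} if the following holds. Whenever all blocks but one are fixed, the function is the restriction of a bilinear form on the orthogonal complement of the fixed blocks.

\begin{proposition}\label{prop:exist}
Assume that $g \geq k+2$ or $g = k+1 \leq 4$. Then every separately bilinear regular function $f$ on frames is the restriction of a multilinear function on $W^\Sigma$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being the definition. Let $k \geq 2$ and use the notation of \S\ref{sec:vary}. Our hypothesis ensures that Proposition \ref{prop:unique} applies to $x^\perp$ and $\Sigma'$ for every $x \in \Omega$, including $x \in D$.

\begin{step}{1}
The function $f$ extends to a regular function $\widehat{f}(x,y)$, where $y$ is a frame for $\Sigma'$ and $x$ is any pair of vectors in $y^\perp$.
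\end{step}

Define $\widehat{f}(-,y)$ to be the bilinear form on $y^\perp$ that extends $f(-,y)$. The spaces $y^\perp$ form a vector bundle. Locally in $y$, choose pairs of sections $(u_j,u_j')$ with $\omega(u_j,u_j') \neq 0$ such that the $u_j \otimes u_j'$ form a basis of $y^\perp \otimes y^\perp$. The coefficients of $\widehat{f}(-,y)$ in this basis are the regular functions $f(u_j,u_j',y)$.

\begin{step}{2}
There is some $s \in \HH^0(\Omega,E)$ such that $s(x)$ restricts to $f(x,-)$ on the frames in $x^\perp$ for all $x \in \Omega \setminus D$.
\end{step}

For $x \in \Omega \setminus D$, induction gives an element $s(x) \in E(x)$ with this property. It is unique by Proposition \ref{prop:unique}. We must show that these elements extend to a regular section near each $x_0 \in \Omega$.

By Proposition \ref{prop:unique}, there are frames $y_1,\ldots,y_n$ in $x_0^\perp$ such that evaluation at them is an isomorphism $E(x_0) \to \C^n$. Each $y_j$ extends to a regular family of frames $y_j(x)$ in $x^\perp$ for $x$ near $x_0$. To see this, extend its vectors to local sections of the bundle $x^\perp$, and then project each block in turn to the orthogonal complement of the earlier ones. This only requires dividing by pairings within blocks, which are nonzero near $x_0$.

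By Corollary \ref{cor:depth}, the module $E$ is locally free on $\Omega$. Evaluation at the $y_j(x)$ therefore trivializes $E$ near $x_0$. In this trivialization the coordinates of $s(x)$ are $\widehat{f}(x,y_j(x))$, which are regular near $x_0$ by Step 1.

\begin{step}{3}
The function $f$ is the restriction of a multilinear function.
\end{step}

By Corollary \ref{cor:depth}, the section $s$ lies in $E$. It is thus represented by a polynomial on $W^\Sigma$ that is multilinear in $\Sigma'$ and agrees with $f$ on frames. Since $f$ is homogeneous of degree $1$ in each variable of $\Sigma_1$, the multilinear component of this polynomial also agrees with $f$.
\end{proof}

\section{Orthogonal planes: the proof of Theorem \ref{thm:planes}}

If $g=k$, then each entry of a generator is determined by the others. So $\fM_{g,k}$ has infinitely many generators and no nontrivial relations. From now on assume that $g \geq k+1$, and set $G = \Sp_{2g}$.

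Let $P_i = \Span{a_i,b_i}$ for $1 \leq i \leq k$, and let $P_0$ be the span of the remaining basis vectors. The group $\Gamma = \Sp_{2g}(\Z)$ acts transitively on the generators, so $v = [P_1,\ldots,P_k]$ generates $\fM_{g,k}$ as a module.

Let $L_i = \Sp(P_i \oplus P_0)$, and let $J_i \subset \wedge^2 H$ be the span of the $\omega_V$ for planes $V \subset P_i \oplus P_0$. The relations give an $L_i(\Z)$-equivariant linear map
\[\iota_i\colon J_i \to \fM_{g,k}, \qquad \iota_i(\omega_V) = [P_1,\ldots,P_{i-1},V,P_{i+1},\ldots,P_k].\]

\begin{step}{1}
The representation $\fM_{g,k}$ is algebraic.
\end{step}

Let $S$ be the set of root elements that lie in some $L_i$. They are unipotent on $\wedge^2 H$ and $v = \iota_i(\omega_{P_i})$, so they are unipotent on $v$. In the usual coordinates, the missing roots are $\pm\epsilon_i \pm \epsilon_j$ with $i < j \leq k$. Up to inversion, the root element for such a root is the commutator of those for $\pm\epsilon_i - \epsilon_g$ and $\epsilon_g \pm \epsilon_j$. These lie in $S$ since $g > k$. So $S$ generates $\Gamma$, and Theorem \ref{thm:local} applies.

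\begin{step}{2}
The map $\Phi\colon \fM_{g,k} \to \cM_{g,k}$ is surjective.
\end{step}

Let $\Sigma$ be the pattern with $k$ blocks of size $2$. A functional on $(\wedge^2 H)^{\otimes k}$ is a multilinear function on $H^\Sigma$ that is alternating in each block. If it kills the image of $\Phi$, then by density and rescaling it vanishes on all complex frames. By Proposition \ref{prop:unique} it lies in the ideal of cross pairings, so it kills $\cM_{g,k}$.

\begin{step}{3}
If $g \geq k+2$ or $g = k+1 \leq 4$, then $\Phi$ is injective.
\end{step}

Let $\phi$ be a linear functional on $\fM_{g,k} \otimes \C$. By Step 1, the function $\gamma \mapsto \phi(\gamma v)$ is regular on $G$. By density, $\Sp(P_0)$ fixes $v$ and $\iota_i$ is $L_i$-equivariant. The frames whose pairings within blocks all equal $1$ form the orbit $G/\Sp(P_0)$. On them we thus have a regular function
\[f(\gamma a_1,\gamma b_1,\ldots,\gamma a_k,\gamma b_k) = \phi(\gamma v).\]
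Extend it to all frames by making it homogeneous of degree $1$ in the first vector of each block. For $\gamma \in G$ and $\ell \in L_i$, we have
\[\phi(\gamma \ell v) = \phi\bigl(\gamma\, \iota_i(\ell a_i \wedge \ell b_i)\bigr).\]
So when the other blocks are fixed, $f$ is a linear function of the wedge of the $i$th block. In particular $f$ is separately bilinear.

By Proposition \ref{prop:exist}, the function $f$ is the restriction of a multilinear function. After antisymmetrizing, we may take this to be alternating in each block. This says that $\phi$ factors through $\Phi$. Since $\phi$ was arbitrary, $\Phi$ is injective.

\begin{step}{4}
If $g = k+1 \geq 5$, then $\Phi$ is not injective.
\end{step}

We construct a functional on $\fM_{g,k}$ that does not factor through $\Phi$. Let $\Lambda$ be the $\Q$-span of $a_1,\ldots,a_5$, and use a volume form to identify $\wedge^4 \Lambda^*$ with $\Lambda$. For $\alpha,\beta,\beta',\beta'' \in \wedge^2 \Lambda^*$, set
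\[\Delta_\alpha(\beta,\beta',\beta'') = \beta''(\alpha \wedge \beta,\ \alpha \wedge \beta').\]
Suppose that $\alpha$ is nonzero and decomposable. Choose a basis $e_1,\ldots,e_5$ of $\Lambda^*$ with $\alpha = e_5 \wedge e_4$. Then $\Delta_\alpha$ is a nonzero multiple of the determinant of the images of $\beta,\beta',\beta''$ in the $3$-dimensional space $\wedge^2(\Lambda^*/\Span{e_4,e_5})$. In particular, $\Delta_\alpha$ is alternating.

Given a generator $[V_1,\ldots,V_k]$, let $V_0$ be the plane orthogonal to all its entries. For $0 \leq i \leq k$, let $\alpha_i \in \wedge^2 \Lambda^*$ be the pullback of $\omega$ under the orthogonal projection $\Lambda \to V_i \otimes \Q$. The form $\alpha_i$ is decomposable and depends linearly on $\omega_{V_i}$. Define
\[f(V_1,\ldots,V_k) = \Delta_{\alpha_1}(\alpha_2,\alpha_0,\alpha_3) = \alpha_3(\alpha_1 \wedge \alpha_2,\ \alpha_1 \wedge \alpha_0).\]
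We check that $f$ respects the relations. If $V_i$ varies and the other entries are fixed, then $\sigma = \alpha_0+\alpha_i$ is fixed.
\begin{itemize}
\item For $i=1$, the form $\alpha_1 \wedge \alpha_0 = \frac{1}{2}\sigma \wedge \sigma$ is fixed, so $f$ is linear in $\alpha_1$.
\item For $i \in \{2,3\}$, we can replace $\alpha_0$ by $\sigma$ since $\Delta_{\alpha_1}$ is alternating. So $f$ is linear in $\alpha_i$.
\item For $i \geq 4$, the function $f$ is affine in $\alpha_i$. This suffices, since applying $\omega$ to $\sum_j c_j \omega_{V_i^j} = 0$ gives $\sum_j c_j = 0$.
\end{itemize}

Suppose that $f$ agrees with a multilinear function of the $\omega_{V_i}$. By density, the same holds for orthogonal splittings of $H$ into rational $2$-dimensional subspaces. Consider such splittings for which $V_0 \oplus \cdots \oplus V_4$ is the span $H_5$ of $a_1,b_1,\ldots,a_5,b_5$. Apply the symplectic map that sends $a_i \mapsto t^{-1}a_i$ and $b_i \mapsto t b_i$ for $i \leq 5$ and fixes the other basis vectors. It multiplies each $\alpha_i$ by $t^2$, so it multiplies $f$ by $t^{10}$. It only moves the entries $V_1,\ldots,V_4$, so a multilinear function becomes a Laurent polynomial in $t$ of degree at most $8$. Thus $f$ vanishes on all these splittings.

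To get a contradiction, take a basis $e_1,\ldots,e_5$ of $\Lambda^*$ and set
\begin{gather*}
\alpha_0 = (e_3-e_1) \wedge (e_2-e_1), \qquad \alpha_1 = e_5 \wedge e_4, \qquad \alpha_2 = (e_2+e_4) \wedge (e_3+e_5),\\
\alpha_3 = e_3 \wedge (e_1+e_4), \qquad \alpha_4 = (e_1+e_5) \wedge e_2.
\end{gather*}
These five forms sum to zero, and their ten factors span $\Lambda^*$. The factors therefore embed $\Lambda$ as a Lagrangian in an orthogonal sum of five copies of $\Q^2$. By Witt's theorem, the $\alpha_i$ come from a splitting of $H_5$. Modulo $e_4$ and $e_5$, the forms $\alpha_2$, $\alpha_3$ and $-\alpha_0$ become
\[e_2 \wedge e_3, \qquad e_3 \wedge e_1, \qquad e_2 \wedge e_3 + e_3 \wedge e_1 + e_1 \wedge e_2.\]
These are linearly independent, so $f \neq 0$ on this splitting. This completes the proof of Theorem \ref{thm:planes}. \qed

\begin{remark}\label{rem:integral}
Step 1 also applies to the abelian group with the same generators and with relations having $c_j \in \Z$. By Theorem \ref{thm:local}(a), this group is finitely generated for $g \geq k+1$. In the range of Theorem \ref{thm:planes}(b), its linearization map therefore has finite kernel.
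\end{remark}

\section{Symmetric kernel: the proof of Theorem \ref{thm:kernel}}

\subsection{Self-adjoint operators}

Identify $H \otimes H$ with $\End(H)$ by sending $x \otimes y$ to the map $u \mapsto \omega(u,y)x$. Composition is then contraction of the two middle slots. The element $x \wedge y = x \otimes y - y \otimes x$ is self-adjoint, and $\wedge^2 H$ becomes the space $J$ of all self-adjoint operators. The element $\omega_V$ becomes the orthogonal projection $\pi_V$ onto $V$, and $U = J/\Q 1$. Write $\opi_V$ for the image of $\pi_V$ in $U$.

Let $m\colon J \otimes J \to \End(H)$ be composition. The four contractions defining $\cM_{g,2}$ agree up to sign, so $\cM_{g,2} = \ker(m)$. The map $\fc$ is the component of $m$ in $\Sym^2(H)$. Since $YX$ is the adjoint of $XY$, this component is a nonzero multiple of the commutator $XY-YX$.

The centralizer of $\pi_V$ in $J$ is $\Q\pi_V \oplus \wedge^2 (V^\perp \otimes \Q)$. So the set of $\kappa \in U$ with $\fc(\opi_V,\kappa)=0$ is the image of $\wedge^2 (V^\perp \otimes \Q)$. The latter space is spanned by the $\omega_W$ for planes $W \subset V^\perp$, and likewise $J$ is spanned by all the $\pi_V$. Indeed, for a basis vector $y \notin \{a_i,b_i\}$ we have
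\[a_i \wedge y = a_i \wedge (b_i+y) - a_i \wedge b_i \quad \text{and} \quad y \wedge b_i = (a_i+y) \wedge b_i - a_i \wedge b_i.\]
These facts also appear in \cite[\S\S 10--11]{MP1}. They show that for $g \geq 2$, the map
\[q\colon \fM_{g,2} \to \fK_g, \qquad q([V,W]) = \Pres{\opi_V,\opi_W}\]
is surjective.

\subsection{Genus at least three}

Let $g \geq 3$, and let $p\colon \cM_{g,2} \to \cK_g$ be the restriction of the projection $J \otimes J \to U \otimes U$. Then $\Phi \circ q = p \circ \Phi$. By Theorem \ref{thm:planes}, the map $\Phi\colon \fM_{g,2} \to \cM_{g,2}$ is an isomorphism. It is therefore enough to prove that $p$ is surjective and that $q$ kills $\Phi^{-1}(\ker p)$.

Lift an element of $\cK_g$ to $\xi \in J \otimes J$. Then $m(\xi) \in J$, and $\xi - 1 \otimes m(\xi)$ is a lift that lies in $\cM_{g,2}$. So $p$ is surjective.

The kernel of $p$ consists of the elements $X \otimes 1 + 1 \otimes Y$ with $X+Y=0$. It is thus spanned by the elements $\pi_V \otimes 1 - 1 \otimes \pi_V$. Split $V^\perp$ into orthogonal planes $W_2,\ldots,W_g$. Then
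\[\pi_V \otimes 1 - 1 \otimes \pi_V = \Phi\Bigl(\sum\nolimits_j \bigl([V,W_j]-[W_j,V]\bigr)\Bigr).\]
Since $\sum_j \opi_{W_j} = -\opi_V$, the map $q$ takes this sum to $\Pres{\opi_V,-\opi_V} - \Pres{-\opi_V,\opi_V} = 0$. Hence $\Phi\colon \fK_g \to \cK_g$ is an isomorphism. It commutes with swapping the entries, so it is an isomorphism on each eigenspace.

\subsection{Genus at most two}

For $g=1$ we have $U=0$, and all the spaces in the theorem vanish.

Let $g=2$. Then $\opi_{V^\perp} = -\opi_V$, and $\fc(\opi_V,\kappa)=0$ exactly when $\kappa \in \Q\opi_V$. This line determines the unordered splitting $\{V,V^\perp\}$, since these are the eigenspaces of any lift of a nonzero element. The rule
\[\Pres{c\,\opi_V,\ c'\,\opi_V} \mapsto cc'\,\{V,V^\perp\}\]
therefore defines a map from $\fK_2$ to the vector space with basis the unordered splittings. It is an isomorphism, with inverse $\{V,V^\perp\} \mapsto \Pres{\opi_V,\opi_V}$. Swapping the entries acts trivially, so $\fK_2^s = \fK_2$ is infinite-dimensional and $\fK_2^a = 0$.

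Finally, $\fc\colon \wedge^2 U \to \Sym^2(H)$ is a nonzero equivariant map between $10$-dimensional representations, and its target is irreducible. So $\cK_2^a = 0$ as well. This completes the proof of Theorem \ref{thm:kernel}. \qed

\end{document}
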